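# A short elementary proof that chains of pulse-coupled oscillators synchronize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Wang proved that a chain of pulse-coupled oscillators with heterogeneous delay–advance responses synchronizes from every initial state, for all coupling strengths in $(0,1)$. We give a short, self-contained proof. It uses the triangle inequality and one finite-time lemma: a phase gap either lowers the sum of all gaps or produces a gap one edge nearer the end of the chain. No invariance principle, hybrid-systems theory or local synchronization result is needed. The proof also gives an explicit convergence rate.

## 1. The theorem

We use the model of Gao and Wang [1]. There are $N\ge2$ oscillators, with phases $x=(x_1,\dots,x_N)\in[0,2\pi]^N$. Oscillator $j$ has a coupling strength $l_j\in(0,1)$ and a *delay–advance* response $F_j$. This consists of two continuous branches, $F_j^{(1)}$ on $[0,\pi]$ and $F_j^{(2)}$ on $[\pi,2\pi]$, with $F_j^{(1)}(0)=F_j^{(2)}(2\pi)=0$ and

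$$
-a\le F_j^{(1)}(a)<0\quad(0<a\le\pi),\qquad
0<F_j^{(2)}(a)\le 2\pi-a\quad(\pi\le a<2\pi).
$$

At $a=\pi$ either branch may be used, with a free choice each time.

The phases flow by $\dot x_j=\omega>0$ as long as $x$ stays in $[0,2\pi]^N$. An oscillator $i$ with $x_i=2\pi$ *fires*: its phase is reset to $0$, and each neighbour $j\in\{i-1,i+1\}\cap\{1,\dots,N\}$ receives a *pulse* and jumps to

$$x_j^+=x_j+l_jF_j(x_j).$$

The other phases are unchanged. Simultaneous firings are processed one at a time, in any order. A solution may therefore pass through several states at one time $t$. We call each a *moment*, and a statement about a time interval refers to all its moments.

Let $\|a\|$ be the distance from $a$ to $2\pi\mathbb Z$. The synchronization set is

$$\mathcal A=\{x\in[0,2\pi]^N:\ \|x_i-x_j\|=0\text{ for all }i,j\}.$$

**Theorem** (Gao and Wang [1, Theorem 1]). *The set $\mathcal A$ is globally asymptotically stable. That is, $\mathcal A$ is Lyapunov stable, and every maximal solution is defined for all $t\ge0$ and converges to $\mathcal A$.*

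## 2. Previous work and what is new

For initial phases in an arc shorter than $\pi$, Proskurnikov and Cao [5] proved synchronization on every graph with a root. Núñez, Wang and Doyle [3, 4] obtained global results on cycles and other graphs under sufficiently strong coupling. Lyu [6] proved global synchronization on trees of maximum degree at most three, in time linear in the diameter, for one particular inhibitory response outside the class above. None of these results contains the theorem.

The only earlier proof I know is the original one [1]. It has four parts:

1. A four-case analysis shows that the cyclic sum of phase gaps, including the gap between oscillators $N$ and $1$, does not increase.
2. A case analysis of firing periods shows that certain oscillators never stop firing (Appendix B there).
3. An iterated argument about oscillators escaping from synchronized clusters is used to show that a constant positive sum would force the gap between $N$ and $1$ above $\pi$ (Appendix A). This also requires that certain jumps do not tend to zero, which is stated there without a separate proof.
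4. Well-posedness of the hybrid system is checked, and four results from [2] are applied: the invariance principle (Theorem 8.2) and Propositions 6.10, 6.35 and 7.5.

**What is new.** Lemma 2 below replaces parts 2 and 3 and makes the machinery of part 4 unnecessary. It follows one edge for a bounded time. Part 1 becomes one application of the triangle inequality. The proof treats all $N\ge2$ together and relies on no cited result. It also gives a uniform convergence rate and allows time-varying coupling strengths (Section 4), neither of which is in [1].

**What is borrowed.** The sum of gaps as a Lyapunov function comes from [3] and [1]; I omit the term that closes the cycle. Such sums are also used in circle-valued opinion dynamics [7]. The timing facts (T1) and (T2) below are standard and appear in [5] and [1].

## 3. The proof

Rescale time so that $\omega=1$.

### One oscillator

Put $c=1-\max_j l_j\in(0,1)$. For $0<\rho\le\pi$, let $m(\rho)$ be the least jump size $l_j|F_j(a)|$ over all $j$, all $a\in[\rho,2\pi-\rho]$, and both branches at $\pi$. Continuity and the bounds on the branches give $0<m(\rho)\le\rho$.

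View the phases on the circle $\mathbb R/2\pi\mathbb Z$. A firing oscillator sits at $0$, and its reset does not move it. The hypotheses give the following.

**(P)** A pulse moves its receiver $j$ towards the sender along a shortest arc. The distance $\delta$ moved satisfies $\|x_j^+\|=\|x_j\|-\delta\ge c\|x_j\|$, and $\delta\ge m(\rho)$ whenever $\|x_j\|\ge\rho$.

In particular, pulses never advance a phase below $\pi$. Hence:

**(T1)** At time $\tau<\pi$ after it fires, an oscillator has phase at most $\tau$. So its firings are at least $\pi$ apart.

Thus a bounded time interval contains only finitely many firings. The state stays in $[0,2\pi]^N$, where it can always flow or jump, so every maximal solution is defined for all $t\ge0$. Since pulses never delay a phase above $\pi$, we also have:

**(T2)** An oscillator whose phase exceeds $\pi$ fires within time $\pi$.

### One firing

Define the *gaps* and their sum by

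$$
d_k=\|x_{k+1}-x_k\|\quad(1\le k<N),\qquad d_0=d_N=0,\qquad V=\sum_k d_k .
$$

The gaps are constant between firings. The *loss* of a firing is $\lambda=V-V^+$.

A receiver $j$ lies between the gaps $d_{j-1}$ and $d_j$. Call the one on the sender's side its *near gap* and the other its *far gap*. A firing changes only the near and far gaps of its receivers.

**Lemma 1.** *Every loss is nonnegative, so $V$ never increases. If a firing with loss $\lambda$ moves a receiver by $\delta$, then its near gap $g$ and far gap $h$ satisfy*

$$g^+\ge c\,g,\qquad h^+\ge h+\delta-\lambda. \tag{1}$$

*Proof.* By (P), $g^+=g-\delta\ge cg$. By the triangle inequality, $h^+\le h+\delta$; this is trivial if $h$ is $d_0$ or $d_N$. Two receivers of the same firing have no gap in common. So $\lambda$ is the sum, over the receivers, of the nonnegative numbers $h+\delta-h^+$, and each of them is at most $\lambda$. ∎

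### A gap is passed along the chain

For $0<u\le\pi$ put

$$\mu(u)=\tfrac12\,m\!\left(c^{12}u/3\right),\qquad\text{so that } 0<\mu(u)\le u .$$

**Lemma 2.** *Let $1\le k<N$, and suppose that $d_k\ge u>0$ at some moment. Then within time $5\pi$, either $V$ falls by at least $\mu(u)$, or there is a moment at which $d_{k-1}\ge\mu(u)$.*

*Proof.* Start the solution at the given moment, with $t=0$. Put $\rho=c^{12}u/3$ and $\varepsilon=\mu(u)$, so that

$$2\varepsilon=m(\rho)\le\rho\le\pi/3 .$$

Suppose that on $[0,5\pi]$ the losses total less than $\varepsilon$ and $d_{k-1}<\varepsilon$ throughout. We work on this interval. By (T1), each oscillator fires at most six times in it.

**(a) The gap $d_k$ stays above $\rho$.** It is a near gap only when $k$ or $k+1$ fires, hence at most twelve times. By (1), each of these firings multiplies it by at least $c$, and any other firing lowers it by at most that firing's loss. So $d_k\ge c^{12}u-\varepsilon>\rho$.

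**(b) Oscillator $k+1$ does not fire.** By (a) and (P), its pulse would move $k$ by some $\delta\ge2\varepsilon$. Then (1) would give $d_{k-1}^+\ge\delta-\lambda>\varepsilon$. It follows from (T2) that

$$x_{k+1}\le\pi\quad\text{throughout }[0,4\pi]. \tag{2}$$

**(c) Oscillator $k$ fires by time $3\pi$.** By (b), it receives at most six pulses, all from $k-1$. Each moves it by at most $d_{k-1}<\pi/6$. If it did not fire, its phase at time $3\pi$ would exceed $3\pi-\pi=2\pi$.

**(d) The next pulse received by $k+1$ loses too much.** Just after the firing in (c) we have $x_k=0$, so $x_{k+1}>\rho$ by (a). By (2), oscillator $k+1$ must receive its next pulse after a time $\tau$ with $0\le\tau<\pi$. Just before that pulse, (T1) and (2) give

$$0\le x_k\le\tau<\tau+\rho<x_{k+1}\le\pi .$$

So the sender is not $k$. If $k+1=N$, this is already a contradiction. Otherwise the sender is $k+2$, the phase $x_k$ is unchanged, and the far gap of $k+1$ is $d_k=x_{k+1}-x_k$.

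By (2) the pulse is a delay, and by (P) its size is $\delta\ge2\varepsilon$. Hence $d_k^+=|d_k-\delta|$, and (1) gives

$$\lambda\ge d_k+\delta-|d_k-\delta|=2\min(d_k,\delta)>\varepsilon .$$

This contradicts the bound on the losses. ∎

### Proof of the theorem

Suppose that $V\ge\eta>0$ at some moment. Then some gap $d_k$ is at least $\eta/(N-1)$. Apply Lemma 2 successively to $d_k,d_{k-1},\dots$ until its first alternative occurs. This takes at most $N-1$ applications, because $d_0=0$. Write $\mu^{\circ p}$ for the $p$-th iterate of $\mu$. Since $\mu(u)\le u$, we obtain

$$
V\text{ falls by at least }\ \mu^{\circ(N-1)}\!\Big(\frac{\eta}{N-1}\Big)>0\ \text{ within time }\ T=5\pi(N-1). \tag{3}
$$

As $V$ is nonnegative and nonincreasing, this can happen only finitely often. So eventually $V<\eta$. Since $\eta$ was arbitrary, $V\to0$.

Finally, $V$ is continuous on the compact cube $[0,2\pi]^N$ and vanishes exactly on $\mathcal A$. Hence the sets $\{V<\eta\}$ are neighbourhoods of $\mathcal A$ in the cube, and every neighbourhood of $\mathcal A$ contains one of them. No solution leaves such a set, by Lemma 1, so $\mathcal A$ is stable. Every maximal solution enters each of them, so it converges to $\mathcal A$. ∎

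## 4. Consequences of the same proof

**A convergence rate.** We always have $V\le\pi(N-1)$. So (3) bounds the time needed to reach $V<\eta$, uniformly over all solutions.

Suppose in addition that $l_j|F_j(a)|\ge\alpha\|a\|$ for some $\alpha>0$ and all $j$ and $a$. This holds for all four responses simulated in [1]. Then $\mu(u)\ge\beta u$ with $\beta=\alpha c^{12}/6$. Taking $\eta$ in (3) to be the current value of $V$, and restoring $\omega$, gives global exponential convergence:

$$
V(t)\le\Big(1-\frac{\beta^{N-1}}{N-1}\Big)^{\lfloor\omega t/T\rfloor}\,V(0).
$$

Here $V(t)$ is the value after all firings at time $t$. The constants are not optimized.

**Varying responses.** The proof uses $l_j$ and $F_j$ only through (P). The responses may therefore be discontinuous, and may change from pulse to pulse, provided (P) holds with a fixed $c\in(0,1)$ and a fixed function $m$ satisfying $0<m(\rho)\le\rho$. For example, the strengths $l_j$ may vary arbitrarily in a compact subinterval of $(0,1)$.

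**Directed chains and trees.** The only step that needs a link to be present is (b), where $k$ must hear $k+1$. So the proof applies unchanged if any of the links in the opposite direction are deleted. In particular, it covers directed chains. In a directed tree, each path from the root to a leaf is a directed chain unaffected by the other oscillators, so every oscillator synchronizes with the root. This recovers Corollaries 1 and 2 of [1]; the reduction from trees to chains is the one used there.
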